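\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Free factors of aspherical $4$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the fundamental groups of compact aspherical $4$-manifolds.
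We prove that this class of groups is closed under passing to free factors, which answers a question of Davis and Hillman.
The result is deduced from a criterion for the existence of compact models: if the complement of a compact subset of a $4$-manifold $M$ is $\pi_1$-null, then $M$ is homotopy equivalent to a compact topological $4$-manifold if and only if its integral homology is finitely generated.
Neither result requires the fundamental group to be good.
\end{abstract}

\maketitle

\section{Introduction}

Fundamental groups of compact aspherical $4$-manifolds with nonempty boundary include free groups, groups with a finite $2$-dimensional classifying space, and the groups of compact aspherical $3$-manifolds.
The elementary amenable examples have been listed by Davis and Hillman~\cite{DHAmenable}.
On the other hand, some groups with a finite $3$-dimensional classifying space, such as~$BS(1,2)\times\Z$, do not occur~\cite{DH}.

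Boundary connected sums show that this class of groups is closed under free products.
One dimension lower, the corresponding class is also closed under free factors, as can be seen either by splitting the $3$-manifold or by applying Scott's core theorem~\cite{Scott} to a covering space.
Both tools fail in dimension four: there are counterexamples to Kneser's conjecture~\cite{KLT}, and there are open $4$-manifolds of finite homotopy type that contain no compact core~\cite{Venema}.

This article proves that the class is nevertheless closed under free factors (Theorem~\ref{thm:FreeFactor}).
We obtain this from a substitute for the core theorem, in which the compact model is not required to be a submanifold (Theorem~\ref{thm:Model}).
Manifolds are topological unless stated otherwise.
They may have boundary and need not be orientable.

\subsection{Free factors}

Davis and Hillman ask whether a group $\rho$ of cohomological dimension~$3$ is the fundamental group of a compact aspherical $4$-manifold whenever some free product $\rho*\sigma$ is~\cite[Section~13, Q2]{DH}.
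Our first result gives a positive answer, with no assumption on the cohomological dimension.

\begin{theorem}
\label{thm:FreeFactor}
Let $X$ be a compact aspherical $4$-manifold with $\pi_1(X)=\rho*\sigma$, where $\rho$ and $\sigma$ are nontrivial.
There are compact aspherical $4$-manifolds $X_\rho$ and $X_\sigma$ with nonempty boundary and with fundamental groups $\rho$ and $\sigma$.
In particular, there is a homotopy equivalence
$$X\simeq X_\rho\,\natural\, X_\sigma.$$
Moreover, one can arrange that every component of $\partial X$ whose fundamental group maps into a conjugate of $\rho$ is a component of $\partial X_\rho$, and similarly for $\sigma$.
\end{theorem}

By Grushko's theorem, the problem of determining the fundamental groups of compact aspherical $4$-manifolds is thus reduced to the case of freely indecomposable groups.

\begin{corollary}
\label{cor:Grushko}
A free product $\rho_1*\cdots*\rho_n$ is the fundamental group of a compact aspherical $4$-manifold with nonempty boundary if and only if each $\rho_i$ is.
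\end{corollary}
\begin{proof}
One direction follows from Theorem~\ref{thm:FreeFactor}, and the other by taking boundary connected sums.
\end{proof}

Davis and Hillman also ask whether every finitely presented group of cohomological dimension~$2$ is the fundamental group of a compact aspherical $4$-manifold~\cite[Section~13, Q1]{DH}.
We do not settle that question, but we obtain the following case of it.

\begin{corollary}
If $\rho*\sigma$ has a finite $2$-dimensional classifying space, then $\rho$ is the fundamental group of a compact aspherical $4$-manifold.
\end{corollary}
\begin{proof}
Thicken the classifying space to a $4$-dimensional handlebody and apply Corollary~\ref{cor:Grushko}.
\end{proof}

\begin{remark}
The closest earlier results are the decomposition theorems of~\cite{DH}.
These concern aspherical Poincar\'e pairs rather than manifolds and, for groups $\pi$ of cohomological dimension~$3$, they assume that $H^2(\pi;\Z[\pi])=0$.
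For closed $4$-manifolds, a free product decomposition of the fundamental group is induced by a connected sum decomposition after stabilising with copies of~$S^2\times S^2$~\cite{HillmanFree,KLTStable}.
Stabilising destroys asphericity, so this method does not apply here.
We do not claim that $X$ is homeomorphic to $X_\rho\natural X_\sigma$, nor that the two manifolds have the same boundary.
\end{remark}

\subsection{Compact models for noncompact $4$-manifolds}

A subset of a manifold $M$ is \emph{$\pi_1$-null} if every loop in the subset is null-homotopic in $M$.
The covering space of $X$ corresponding to a free factor is $\pi_1$-null outside a compact set; see Lemma~\ref{lem:Cover}.
The next theorem applies to all manifolds with this property, whether or not they are aspherical.

\begin{theorem}
\label{thm:Model}
Let $M$ be a connected $4$-manifold that contains a compact subset whose complement is $\pi_1$-null.
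The following assertions are equivalent:
\begin{enumerate}
\item the group $H_*(M;\Z)$ is finitely generated;
\item there are a compact $4$-manifold $Z$ and a homotopy equivalence $Z\to M$.
\end{enumerate}
Moreover, when these hold and $Y\subset\partial M$ is compact, one can arrange that $Y\subset\partial Z$ and that the homotopy equivalence is the identity on $Y$.
If $M$ is noncompact, one can also arrange that $\partial Z\neq\emptyset$.
\end{theorem}

\begin{remark}
In general $Z$ cannot be found inside $M$: Venema's example~\cite{Venema} is homotopy equivalent to $S^2$ and so satisfies the hypotheses of the theorem.
No assumption is made on the fundamental groups of the neighbourhoods of infinity, which may be infinitely generated.
The last step of the proof uses Freedman's work, so we do not know whether $Z$ can be chosen to be smooth.
\end{remark}

The main difficulty is that $\pi_1(M)$ is arbitrary, so that the disc embedding theorem is not available.
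What is available for every group is surgery on spheres whose union is $\pi_1$-null~\cite{Freedman88,FQ}.
Freedman and Teichner~\cite{FT} extended this to kernels carried by a $\pi_1$-null submanifold whose second homology lies deep in Dwyer's filtration~\cite{Dwyer}, and Krushkal~\cite{Krushkal} gave a geometric proof of their theorem.

We truncate each end of $M$ so that the surplus homology is hyperbolic and lies arbitrarily deep in this filtration.
The truncated end has further homology, which need not lie deep in the filtration, so we prove a variant of the Freedman--Teichner theorem that allows for this.
The depth required by this variant is controlled by a finite set of group elements, and this set can be fixed before the truncation is chosen.

\subsection*{Organisation}
Section~\ref{sec:Reduction} states three intermediate results and deduces Theorems~\ref{thm:FreeFactor} and~\ref{thm:Model} from them.
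Section~\ref{sec:Ends} contains preliminaries on ends.
Section~\ref{sec:Truncation} carries out the truncation, and Section~\ref{sec:Spheres} produces the $\pi_1$-null spheres.

\subsection*{Conventions}
Homology has integer coefficients unless others are displayed.
The lower central series of a group $G$ is given by $\gamma_1G=G$ and $\gamma_{k+1}G=[G,\gamma_kG]$.
We repeatedly use that a homomorphism to a nilpotent group is surjective as soon as it is surjective on $H_1$.
A form is \emph{hyperbolic} if it is an orthogonal sum of copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Corners are smoothed without comment.

\section{Reduction to a surgery problem}
\label{sec:Reduction}

This section sets out the steps in the proof of Theorem~\ref{thm:Model} and then assembles them.
Propositions~\ref{prop:Cut},~\ref{prop:Truncate} and~\ref{prop:Spheres} are proved in Sections~\ref{sec:Ends},~\ref{sec:Truncation} and~\ref{sec:Spheres} respectively.

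\subsection{End pieces and their truncations}

We begin with some terminology.

\begin{definition}
An \emph{end piece} $(U,N)$ consists of a connected, noncompact, oriented, smooth $4$-manifold $U$ and a nonempty, compact, connected $3$-manifold $N\subset\partial U$ such that
\begin{itemize}
\item $\partial U=N\cup(\partial N\times[0,\infty))$;
\item $H_*(U,N)$ is finitely generated and $H_1(U,N)=0$.
\end{itemize}
A \emph{stage} of $(U,N)$ is a compact connected codimension zero submanifold $E\subset U$ such that $E\cap\partial U=N\cup(\partial N\times[0,t])$ for some $t>0$, the frontier $N_E$ of $E$ is a properly embedded $3$-manifold, and $O_E:=\overline{U\setminus E}$ has no compact component.
\end{definition}

Every compact subset of $U$ lies in a stage.
Since $N$ is a deformation retract of $E\cap\partial U$, Poincar\'e--Lefschetz duality for a stage reads
\begin{equation}
\label{eq:Duality}
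H_q(E,N_E)\cong H^{4-q}(E,N).
\end{equation}

\begin{proposition}
\label{prop:Cut}
Let $M$ be a connected noncompact $4$-manifold with finitely generated homology, and let $K\subset M$ be a compact subset whose complement is $\pi_1$-null.
After deleting a closed subset of~$\partial M\setminus K$, the manifold $M$ has a smooth structure and a decomposition
$$M=C\cup U_1\cup\cdots\cup U_r$$
into codimension zero submanifolds with the following properties:
\begin{enumerate}
\item $C$ is compact and connected, it contains $K$, and $\pi_1(C)\to\pi_1(M)$ is surjective;
\item the $U_i$ are pairwise disjoint, closed and $\pi_1$-null;
\item setting $N_i:=C\cap U_i$, each $(U_i,N_i)$ is an end piece with one end.
\end{enumerate}
\end{proposition}

Deleting part of the boundary does not affect the homotopy type.
Our aim is to replace each~$U_i$ by a compact manifold.
The replacement will not map to $U_i$, but only to the following enlargement of it.

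\begin{notation}
\label{not:theta}
Let $(U,N)$ be an end piece, and let $U^+$ be obtained from $U$ by attaching $m$ (possibly thickened) $2$-cells along null-homologous loops.
Choose classes $a_1,\ldots,a_m\in H_2(U^+)$ such that $a_l$ runs once over the $l$-th cell and does not run over the others.
Then
$$H_*(U^+)=H_*(U)\oplus\langle a_1,\ldots,a_m\rangle\quad\text{and}\quad H_*(U^+,N)=H_*(U,N)\oplus\langle a_1,\ldots,a_m\rangle.$$
Given a map $\varphi\colon R\to U^+$ that is the identity on $N\subset R$, we write
$$\theta\colon H_*(R)\to H_*(U)\quad\text{and}\quad\theta\colon H_*(R,N)\to H_*(U,N)$$
for $\varphi_*$ followed by the projection onto the first summand.
These maps commute with the long exact sequences of the two pairs.
\end{notation}

The next proposition is the main technical result of the article.

\begin{proposition}
\label{prop:Truncate}
Let $(U,N)$ be an end piece with one end, let $Q\subset U$ be a compact polyhedron of dimension at most $2$, and let $k\geq2$.
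There exist
\begin{itemize}
\item a compact smooth $4$-manifold $R$, obtained from a stage $E\supset Q$ by surgeries on circles in~$\operatorname{int}(E)\setminus Q$ and by attaching $2$-handles to the interior of $N_E$,
\item a space $U^+$ and classes $a_l$ as in Notation~\ref{not:theta}, together with a map $\varphi\colon R\to U^+$ that is the identity on $N\cup Q$,
\end{itemize}
such that the following hold for $L:=\ker(\theta\colon H_2(R)\to H_2(U))$:
\begin{enumerate}
\item the map $\pi_1(N)\to\pi_1(R)$ is surjective;
\item the map $\theta\colon H_q(R,N)\to H_q(U,N)$ is an isomorphism for $q\neq2$, and there is an exact sequence
$$0\to L\to H_2(R,N)\xrightarrow{\theta}H_2(U,N)\to0;$$
\item the group $L$ is free abelian and the intersection form of $R$ restricts to a hyperbolic form on~$L$;
\item the map $L\to H_2(\pi_1(R)/\gamma_k\pi_1(R))$ is zero.
\end{enumerate}
\end{proposition}

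\subsection{Surgery on $\pi_1$-null spheres}

The classes in $L$ need not be spherical in $R$.
The next result shows that, once $k$ is large enough, they are represented by $\pi_1$-null spheres in the ambient manifold.

\begin{proposition}
\label{prop:Spheres}
Let $W$ be a compact connected smooth $4$-manifold with fundamental group $\pi$, and let $s\geq1$.
Let $\wt R\subset P$ be compact subsets of the universal cover $\wt W$, with $\wt R$ a possibly disconnected codimension zero submanifold.
Assume that
\begin{itemize}
\item $g\wt R\cap\wt R=\emptyset$ for every $g\in\pi\setminus\{1\}$;
\item every loop in $\wt R$ is null-homotopic in $P$;
\item the set $T:=\{g\in\pi\setminus\{1\}\mid gP\cap P\neq\emptyset\}$ has at most $s$ elements.
\end{itemize}
Let $x_1,\ldots,x_n$ be homology classes, each of which lies in the kernel of
$$H_2(R')\to H_2(\pi_1(R')/\gamma_{s+1}\pi_1(R'))$$
for some component $R'$ of $\wt R$.
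Then their images in $H_2(\wt W)$ are represented by immersed spheres whose union is disjoint from its translates under $\pi\setminus\{1\}$.
In particular, the image of this union in~$W$ is $\pi_1$-null.
\end{proposition}

The surgery theoretic input is the following theorem, which holds for all fundamental groups.
It is due to Freedman~\cite{Freedman88} and Freedman--Quinn~\cite[Chapter~6]{FQ}; see also~\cite[Theorem~1.1]{FT} and~\cite{Krushkal}.
As usual, $\lambda$ and $\mu$ denote the equivariant intersection and self-intersection numbers.

\begin{theorem}
\label{thm:Freedman}
Consider a degree one normal map from a compact $4$-manifold $W$ to a finite Poincar\'e pair that is a homotopy equivalence on the boundary and an isomorphism on $\pi_1$.
Assume that the surgery kernel has a basis of framed immersed spheres on which $\lambda$ is the standard hyperbolic form and $\mu$ vanishes.
If the union of these spheres is $\pi_1$-null in $W$, then the map is normally bordant rel.\ boundary to a homotopy equivalence.
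\end{theorem}

We record the standard reformulation in which the target is not given in advance.

\begin{lemma}
\label{lem:Surgery}
Let $W$ be a compact connected smooth $4$-manifold that contains framed immersed spheres with $\pi_1$-null union, on which $\lambda$ is the standard hyperbolic form and $\mu$ vanishes.
Let $\wh W$ be obtained from $W$ by attaching a $3$-cell along each sphere.
There are a compact $4$-manifold $Z$ with $\partial Z=\partial W$ and a homotopy equivalence $Z\to\wh W$ that is the identity on $\partial W$.
\end{lemma}
\begin{proof}
We use $\Z[\pi_1(W)]$-coefficients and write $\mathcal K$ for the free module on the spheres.
The composition
$$\mathcal K\to H_2(W,\partial W)\cong H^2(W)\to\mathcal K^*$$
is the adjoint of the hyperbolic form, so it is an isomorphism.
The exact sequences of $(\wh W,W)$ then show that $H^q(\wh W)\to H^q(W)$ and $H_q(W,\partial W)\to H_q(\wh W,\partial W)$ are isomorphisms for $q\neq2$.
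They also identify $H^2(\wh W)$ with $\ker(H^2(W)\to\mathcal K^*)$ and $H_2(\wh W,\partial W)$ with $H_2(W,\partial W)/\mathcal K$.
Duality in $W$ maps this kernel isomorphically onto this quotient.
Thus the image of the fundamental class of $W$ makes $(\wh W,\partial W)$ a Poincar\'e pair.

Since the spheres are framed, the stable normal bundle of $W$ extends over $\wh W$.
The inclusion $W\to\wh W$ is therefore a degree one normal map with kernel $\mathcal K$, and Theorem~\ref{thm:Freedman} applies.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:Model}]
Only the implication $(1)\Rightarrow(2)$ for noncompact $M$ requires an argument.
Enlarge the given compact set so that it contains $Y$, and decompose $M$ as in Proposition~\ref{prop:Cut}.
Set~$\pi:=\pi_1(M)$ and $\Lambda:=\Z[\pi]$.
Since $U_i$ is $\pi_1$-null, it lifts homeomorphically to a subset $\wt U_i$ of the universal cover $\wt M$.
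Write $\wt N_i\subset\wt U_i$ for the lift of $N_i$ and set $\wt U:=\bigcup_i\wt U_i$.

\smallskip
\noindent\emph{Choosing the depth.}
For each $i$, pick finitely many loops that generate $\pi_1(\wt N_i)$, together with piecewise linear null-homotopies of these loops in $\wt M$.
Let $\wt Q\subset\wt M$ be the union of the images of these null-homotopies, and let $Q$ be its image in $M$.
The translates of $\wt U$ are pairwise disjoint and form a locally finite family, and $\wt Q$ is compact.
Consequently the set
\begin{equation}
\label{eq:T0}
T_0:=\{g\in\pi\setminus\{1\}\mid g(\wt U\cup\wt Q)\cap(\wt U\cup\wt Q)\neq\emptyset\}
\end{equation}
is finite.
Choose $s\geq\max(1,|T_0|)$.
Apply Proposition~\ref{prop:Truncate} to $(U_i,N_i)$, the polyhedron $Q\cap U_i$ and~$k=s+1$.
We obtain manifolds $R_i$, maps $\varphi_i\colon R_i\to U_i^+$ and subgroups $L_i\subset H_2(R_i)$.
Set
$$W:=C\cup R_1\cup\cdots\cup R_r.$$
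This is a compact smooth $4$-manifold with nonempty boundary, and $Y\subset\partial W$.

\smallskip
\noindent\emph{Comparing $W$ with $M$.}
Since $\wt M$ is simply-connected, the inclusion $U_i\cong\wt U_i\subset\wt M$ extends to a map $U_i^+\to\wt M$.
Changing this extension on the $l$-th cell changes the image of $a_l$ by an arbitrary element of $\pi_2(\wt M)=H_2(\wt M)$.
We can therefore assume that every $a_l$ maps to zero in $H_2(\wt M)$.
Composing with the $\varphi_i$ and projecting to $M$ gives a map $f\colon W\to M$ that is the identity on $C\cup Q$.

\begin{claim}
The map $f$ induces an isomorphism on fundamental groups.
\end{claim}
\begin{proof}
Let $\pi'$ be the quotient of $\pi_1(C)$ by the normal closure of the images of the $\pi_1(N_i)$.
As the~$U_i$ are $\pi_1$-null, van Kampen's theorem shows that the inclusion induces an isomorphism $\pi'\cong\pi$.
The map $\pi_1(C)\to\pi_1(W)$ is surjective because each $\pi_1(N_i)\to\pi_1(R_i)$ is.
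It factors through $\pi'$ because $Q\subset W$.
The resulting surjection $\pi'\to\pi_1(W)$ is injective, since its composition with $f_*$ is an isomorphism.
\end{proof}

It follows that $R_i$ is $\pi_1$-null in $W$ and that $\wt W$ is the pullback of $\wt M$ along $f$.
In particular, $\wt N_i$ and $\wt Q$ can be viewed as subsets of $\wt W$.
Let $\wt R_i\subset\wt W$ be the lift of $R_i$ that contains $\wt N_i$.
By excision, $f_*\colon H_*(W,C;\Lambda)\to H_*(M,C;\Lambda)$ is a homomorphism
$$\bigoplus_i\Lambda\otimes H_*(R_i,N_i)\to\bigoplus_i\Lambda\otimes H_*(U_i,N_i),$$
and it equals $\bigoplus_i1\otimes\theta$ because the $a_l$ vanish in $H_2(\wt M)$.
Thus $f_*$ is surjective and its kernel is the free module $\bigoplus_i\Lambda\otimes L_i$, concentrated in degree $2$.
Moreover, $L_i$ maps to zero in $H_2(\wt M)$, since~$(\varphi_i)_*(L_i)$ is contained in the span of the $a_l$.

Choose a standard hyperbolic basis for each $L_i$.
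View the basis elements in $H_2(\wt W)=\pi_2(W)$ and attach a $3$-cell to $W$ along each of them to form $\wh W$.
By the previous paragraph, $f$ extends to a map~$\wh W\to M$ that induces an isomorphism $H_*(\wh W,C;\Lambda)\cong H_*(M,C;\Lambda)$.
The five lemma and Whitehead's theorem show that this map is a homotopy equivalence.

\smallskip
\noindent\emph{Performing the surgery.}
Set $\wt R:=\bigcup_i\wt R_i$ and $P:=\wt R\cup\wt Q$.
The set $\wt R$ is disjoint from its nontrivial translates.
Every loop in $\wt R_i$ is homotopic in $\wt R_i$ to a loop in $\wt N_i$, and so is null-homotopic in $P$.
Since $\varphi_i$ is the identity on $Q\cap U_i$, a point of $\wt Q$ that lies in $g\wt R_i$ also lies, when viewed in~$\wt M$, in~$g\wt U_i$.
The set $T$ of Proposition~\ref{prop:Spheres} is therefore contained in the set $T_0$ from~\eqref{eq:T0}.
That proposition represents our basis elements by immersed spheres in $\wt W$ whose union is disjoint from its nontrivial translates.

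For the images of these spheres in $W$, only the trivial group element contributes to $\lambda$ and $\mu$.
Hence $\lambda$ is given by the integral intersection form of $\wt R$, which is hyperbolic on this basis.
Each sphere has $\lambda(x,x)=0$ and thus has even normal Euler number.
After adding local kinks, the spheres are framed, and then $2\mu(x)=\lambda(x,x)=0$ in $\Z$.
Lemma~\ref{lem:Surgery} now gives a compact $4$-manifold~$Z$ with $\partial Z=\partial W$ and a homotopy equivalence $Z\to\wh W\to M$ that is the identity on $Y$.
\end{proof}

Theorem~\ref{thm:FreeFactor} requires one further observation.

\begin{lemma}
\label{lem:Cover}
Let $X$ be a compact connected manifold with $\pi_1(X)=\rho*\sigma$.
The covering space~$M\to X$ corresponding to $\rho$ contains a compact subset whose complement is $\pi_1$-null.
\end{lemma}
\begin{proof}
Choose a map $h\colon X\to B\rho\vee B\sigma$ that induces the identity on fundamental groups, and let $\mathcal B$ be the cover of $B\rho\vee B\sigma$ corresponding to $\rho$.
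Then $M$ is the pullback of $\mathcal B$ along $h$, and the induced map $\wt h\colon M\to\mathcal B$ is an isomorphism on $\pi_1$.

The space $\mathcal B$ contains a copy $\mathcal B_0$ of $B\rho$ that projects homeomorphically onto $B\rho$, and the rest of~$\mathcal B$ is attached to $\mathcal B_0$ at a single point.
Collapsing the rest to that point gives a retraction $\mathcal B\to\mathcal B_0$.
It is an isomorphism on $\pi_1$ because the inclusion of $\mathcal B_0$ is.
It follows that every loop in $\mathcal B\setminus\mathcal B_0$ is null-homotopic in $\mathcal B$, so the complement of $K:=\wt h^{-1}(\mathcal B_0)$ is $\pi_1$-null in $M$.
Finally, $K$ projects homeomorphically onto the closed subset $h^{-1}(B\rho)$ of $X$, and is therefore compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FreeFactor}]
Let $M$ be the cover of $X$ corresponding to $\rho$.
It is aspherical, and it is noncompact because $\rho$ has infinite index.
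Since $\rho$ is a retract of $\pi_1(X)$, the group $H_*(M)=H_*(\rho)$ is a summand of $H_*(X)$ and so is finitely generated.
Each component of $\partial X$ whose fundamental group maps into a conjugate of $\rho$ lifts homeomorphically to a component of $\partial M$.
Let $Y$ consist of one such lift for each of these components.
By Lemma~\ref{lem:Cover}, Theorem~\ref{thm:Model} applies to $M$ and $Y$, and it produces $X_\rho$.
The same argument produces $X_\sigma$.
Both $X$ and $X_\rho\natural X_\sigma$ are aspherical with fundamental group $\rho*\sigma$, so they are homotopy equivalent.
\end{proof}

\section{Preliminaries on ends}
\label{sec:Ends}

Section~\ref{sub:Cut} proves Proposition~\ref{prop:Cut}.
Section~\ref{sub:Stable} shows that the fundamental group of an end piece is stable at infinity when it is viewed in a nilpotent quotient.

\subsection{Cutting off the ends}
\label{sub:Cut}

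The arguments of this section are of the kind used by Siebenmann~\cite{Siebenmann} to improve neighbourhoods of infinity.

\begin{lemma}
\label{lem:Stage}
Let $E$ be a stage of an end piece $(U,N)$.
\begin{enumerate}
\item Each component of $O_E$, together with its intersection with $N_E$, is an end piece.
\item The map $H_3(E,N)\to H_3(U,N)$ is injective and $H_3(O_E,N_E)$ is torsion-free.
\item The number of components of $O_E$ is at most $1+\rk H_3(U,N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exact sequence of the triple $(U,E,N)$ shows that $H_*(O_E,N_E)\cong H_*(U,E)$ is finitely generated and vanishes in degree $1$.
In particular, each component of $O_E$ meets $N_E$ in a connected set.
This proves the first assertion.

The components of $O_E$ are noncompact and $N_E$ is a deformation retract of $\partial O_E$, so that $H_4(O_E,N_E;A)=0$ for every abelian group $A$.
The second assertion follows by taking $A=\Z$ and $A=\Z/p$.

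Finally, $\wt H_0(O_E)$ is a quotient of $H_1(U,O_E)\cong H_1(E,N_E)$.
By~\eqref{eq:Duality}, this group has the same rank as $H_3(E,N)$, so the third assertion follows from the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Cut}]
A connected noncompact $4$-manifold is smoothable~\cite[Theorem~8.2]{FQ}.
Choose a compact connected codimension zero submanifold $C$ that contains a neighbourhood of $K$, whose frontier $N$ is a properly embedded $3$-manifold, and for which $U:=\overline{M\setminus C}$ has no compact component.
Since $U$ is $\pi_1$-null and $N$ has finitely many components, van Kampen's theorem shows that $\pi_1(M)$ is finitely generated.
After enlarging $C$, we can assume that $\pi_1(C)\to\pi_1(M)$ is surjective.

Delete all of $\partial M\setminus C$ except for a half-open collar of $\partial N$.
The group $H_*(U,N)\cong H_*(M,C)$ is finitely generated and vanishes in degree $1$.
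Each component of $U$ therefore has connected frontier.
It is also orientable because it is $\pi_1$-null, so it is an end piece.

By Lemma~\ref{lem:Stage}~(3), each of these end pieces has a stage $E$ for which the number of components of $O_E$ is maximal.
The components of $O_E$ then have one end each, and they are end pieces by Lemma~\ref{lem:Stage}~(1).
Adding these stages to $C$ gives the required decomposition.
\end{proof}

\subsection{Stability in nilpotent quotients}
\label{sub:Stable}

Let $(U,N)$ be an end piece with one end, so that $O_E$ and $N_E$ are connected for every stage $E$.
Given an exhaustion $E_0\subset E_1\subset\cdots$ of $U$ by stages, each contained in the interior of the next, we write $O_i:=O_{E_i}$.
Fundamental groups of the $O_i$ are based along a proper ray.

\begin{lemma}
\label{lem:Stable}
Let $\pi_1(U)\to\Gamma$ be a homomorphism to a nilpotent group.
There is an exhaustion of $U$ by stages for which the image of $\pi_1(O_i)$ in $\Gamma$ is independent of $i$.
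\end{lemma}
\begin{proof}
Start with any exhaustion.

\begin{claim}
For each $i$, the image of $H_1(O_j)\to H_1(O_i)$ is constant for large $j$.
\end{claim}
\begin{proof}
The cokernels $H_1(O_i,O_j)$ form an inverse system in $j$ with surjective maps.
Excision and duality in $\overline{E_j\setminus E_i}$ identify it with the system $H^3(E_j,E_i)$, whose maps are the restrictions.
By the Milnor exact sequence, its inverse limit is a quotient of $H^3(U,E_i)$, which is finitely generated.
The limit is thus countable.
If infinitely many of the surjections had nontrivial kernel, the limit would be uncountable.
\end{proof}

Pass to a subsequence so that the image of $H_1(O_j)\to H_1(O_i)$ is the same for all $j>i$.
Write~$S_i$ for the image of $\pi_1(O_i)$ in $\Gamma$.
Then $S_0\supset S_1\supset\cdots$ and
\begin{equation}
\label{eq:ML}
S_{i+1}\subset S_j\cdot[S_i,S_i]\qquad\text{for all }j>i.
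\end{equation}
We prove by induction on $i$ that $S_i\subset S_j\cdot\gamma_{i+1}\Gamma$ for all $j\geq i$.
This is clear for $i=0$.
If it holds for~$i$ and if $j>i$, then $[S_i,S_i]\subset S_j\cdot\gamma_{i+2}\Gamma$, because $\gamma_{i+1}\Gamma$ is central modulo $\gamma_{i+2}\Gamma$.
The inductive step now follows from~\eqref{eq:ML}.
Once $\gamma_{i+1}\Gamma$ is trivial, we obtain $S_i=S_j$ for all $j\geq i$, and it remains to discard the first $i$ stages.
\end{proof}

\section{Truncating an end piece}
\label{sec:Truncation}

We now prove Proposition~\ref{prop:Truncate}.
Section~\ref{sub:Nilpotent} uses surgeries to make the fundamental group of a stage nilpotent, and Section~\ref{sub:Surplus} describes the surplus homology of the outcome.
The intersection form on this surplus is singular in general.
Section~\ref{sub:Duals} corrects this by attaching $2$-handles.

\begin{notation}
Fix $(U,N)$, $Q$ and $k$ as in Proposition~\ref{prop:Truncate}.
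Set $G:=\pi_1(U)$ and $\Gamma:=G/\gamma_{k+1}G$.
Since $H_1(U,N)=0$, the map $\pi_1(N)\to\Gamma$ is surjective.
Thus $\Gamma$ is a finitely generated nilpotent group, and so is finitely presented.

Choose an exhaustion $E_0\subset E_1\subset\cdots$ as in Lemma~\ref{lem:Stable} and let $S\subset\Gamma$ be the common image of the groups $\pi_1(O_i)$.
Set $E:=E_0$ and $O:=O_0$.
The groups $H_*(U)$ and $H_*(U,N)$ are finitely presented and are the direct limits of the corresponding groups for the $E_i$.
Using also Lemma~\ref{lem:Stage}~(2), we can therefore discard finitely many stages to arrange that $Q\subset E$ and that
\begin{itemize}
\item[(E1)] $H_2(E)\to H_2(U)$ is surjective and $H_2(E,N)\to H_2(U,N)$ is split surjective;
\item[(E2)] $H_3(E,N)\to H_3(U,N)$ is an isomorphism.
\end{itemize}
Since $H_1(O,N_E)=0$, the map $H_1(N_E)\to H_1(S)$ is surjective.
As $S$ is nilpotent, we also have that
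\begin{itemize}
\item[(E3)] $\pi_1(N_E)\to S$ is surjective.
\end{itemize}
\end{notation}

\subsection{Making the fundamental group nilpotent}
\label{sub:Nilpotent}

\begin{construction}[The manifolds $E^*\subset U^*$ and the subgroup $J$]
\label{cons:Star}
The kernel of the surjection $\pi_1(E)\to\Gamma$ is normally generated by finitely many disjoint embedded circles $c_1,\ldots,c_m$ in $\operatorname{int}(E)$.
By general position they miss $Q$.
Let $E^\circ\subset U^\circ$ be the complements in $E$ and $U$ of thin open tubular neighbourhoods of the $c_l$.
Given framings of the circles, let $E^*\subset U^*$ be the results of surgery, and let $E^+\subset U^+$ be obtained from $E$ and $U$ by attaching a copy of $D^2\times D^3$ along each tubular neighbourhood.
Then
$$\pi_1(E^*)=\Gamma\qquad\text{and}\qquad H_1(U^*)=H_1(\Gamma).$$
We have $U^*\subset U^+$ and, up to homotopy equivalence, $U^+$ is obtained from $U^*$ by attaching $3$-cells along the belt spheres $b_l:=\{0\}\times S^2\subset D^2\times S^2$.
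The same holds for $E^*\subset E^+$.

The circle $c_l$ lies in $\gamma_{k+1}G=[G,\gamma_kG]$.
Its push-off $S^1\times\{\mathrm{pt}\}$ therefore bounds a singular surface in $U^\circ$ with a symplectic basis in which one curve from each pair lies in $\gamma_kG$.
Capping this surface with $D^2\times\{\mathrm{pt}\}$ gives a class $a_l\in H_2(U^*)$, and
\begin{equation}
\label{eq:ab}
a_l\cdot b_{l'}=\delta_{ll'},\qquad b_l\cdot b_{l'}=0.
\end{equation}
Changing the framing of $c_l$ changes the parity of $a_l\cdot a_l$.
We choose the framings for which these numbers are even, and set
$$J:=\langle a_1,b_1,\ldots,a_m,b_m\rangle\subset H_2(U^*).$$
The intersection form on $J$ is unimodular and even.
We use the images of the $a_l$ in $H_2(U^+)$ to define $\theta$ on the homology of $U^*$ and of $E^*$, as in Notation~\ref{not:theta}.
\end{construction}

By construction, the kernel of $\theta\colon H_2(U^*)\to H_2(U)$ is $J$.
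The next lemma is the source of the fourth property in Proposition~\ref{prop:Truncate}.

\begin{lemma}
\label{lem:Deep}
The subgroup $J$ maps to zero under $H_2(U^*)\to H_2(G/\gamma_kG)$.
\end{lemma}
\begin{proof}
The classes $b_l$ are spherical.
For the surface representing $a_l$, half of a symplectic basis is trivial in $G/\gamma_kG$.
The map from its fundamental group to $G/\gamma_kG$ thus factors through a free group, whose second homology vanishes.
\end{proof}

\subsection{The surplus homology}
\label{sub:Surplus}

Set
$$L_0:=\ker(\theta\colon H_2(E^*)\to H_2(U)).$$
Equivalently, $L_0$ is the preimage of $J$ under $H_2(E^*)\to H_2(U^*)$.
In particular, the intersection form on $L_0$ is even.

\begin{lemma}
\label{lem:Surplus}
The following assertions hold.
\begin{enumerate}
\item The map $\theta\colon H_q(E^*,N)\to H_q(U,N)$ is an isomorphism for $q\neq2$.
\item Every class in $H_2(U)$ is the image under $\theta$ of a class in $H_2(E^*)$ that is orthogonal to $L_0$.
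\item There is a split exact sequence
$$0\to L_0\to H_2(E^*,N)\xrightarrow{\theta}H_2(U,N)\to0.$$
\item The group $L_0$ is free abelian of finite rank.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first assertion.
Both groups vanish for $q\notin\{2,3\}$; for $q=1$, this uses that $\pi_1(N)\to\pi_1(E^*)$ is surjective.
By~\eqref{eq:ab}, the $b_l$ are linearly independent in $H_2(U^*,N)$ and hence also in $H_2(E^*,N)$.
Attaching $3$-cells along them thus leaves the third homology unchanged, and we obtain
\begin{equation}
\label{eq:H3}
H_3(E^*,N)\cong H_3(E^+,N)\cong H_3(E,N)\quad\text{and}\quad H_3(U^*,N)\cong H_3(U^+,N)\cong H_3(U,N).
\end{equation}
The case $q=3$ now follows from (E2).

We turn to the second assertion.
The map $H_2(E^\circ,N)\to H_2(E,N)$ is surjective, and its kernel is generated by the linking spheres of the $c_l$.
These are homologous to the $b_l$ in $E^*$.
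Given a class $x\in H_2(E,N)$, choose a lift $x^\circ\in H_2(E^\circ,N)$ and set
$$\ell(x):=x^\circ-\sum_l(x^\circ\cdot a_l)\,b_l\in H_2(E^*,N),$$
where the intersection numbers are computed in $U^*$.
By~\eqref{eq:ab}, this does not depend on the lift, and $\ell(x)$ is orthogonal to every $a_l$.
It is also orthogonal to every $b_l$, since $x^\circ$ is supported in $E^\circ$.
Thus $\ell$ is a homomorphism whose image is orthogonal to $J$, and therefore to $L_0$.
The composition~$\theta\circ\ell$ is induced by the inclusion $E\subset U$.
The same construction works in absolute homology, so the second assertion follows from (E1).

For the third assertion, (E1) and $\ell$ show that $\theta\colon H_2(E^*,N)\to H_2(U,N)$ is split surjective.
Its kernel is identified by a chase in the commutative diagram
$$
\begin{array}{ccccccccc}
H_3(E^*,N)&\to&H_2(N)&\to&H_2(E^*)&\to&H_2(E^*,N)&\to&H_1(N)\\
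\downarrow\cong&&\|&&\downarrow\theta&&\downarrow\theta&&\|\\
H_3(U,N)&\to&H_2(N)&\to&H_2(U)&\to&H_2(U,N)&\to&H_1(N),
\end{array}
$$
which shows that the two middle maps labelled $\theta$ have isomorphic kernels.

Finally, $L_0$ is finitely generated because $E^*$ is compact, and $J$ is free.
It therefore suffices to show that $\ker(L_0\to J)$ is torsion-free.
By the third assertion, this group embeds in the kernel of $H_2(E^*,N)\to H_2(U^*,N)$.
The map $H_3(E^*,N)\to H_3(U^*,N)$ is surjective by~\eqref{eq:H3} and (E2), so that kernel is isomorphic to $H_3(U^*,E^*)\cong H_3(O,N_E)$.
This group is torsion-free by Lemma~\ref{lem:Stage}~(2).
\end{proof}

\subsection{Dual classes}
\label{sub:Duals}

Fix a basis $x_1,\ldots,x_n$ of $L_0$.
Duality provides relative classes that are dual to the $x_i$.
In order to cap them off without changing $\pi_1(E^*)$, we need their boundaries to be null-homotopic in $E^*$.
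This is where Lemma~\ref{lem:Stable} is used.

\begin{lemma}
\label{lem:Duals}
There are disjoint embedded circles $e_1,\ldots,e_n$ in $\operatorname{int}(N_E)$, singular discs $D_j$ in $E^*$ with $\partial D_j=e_j$, and classes $z_j\in L_0$ such that
$$([D_j]+z_j)\cdot x_i=\delta_{ij}\qquad\text{for all }i,j.$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Surplus}~(3), every homomorphism $L_0\to\Z$ extends over $H_2(E^*,N)$.
The universal coefficient theorem and the duality isomorphism $H^2(E^*,N)\cong H_2(E^*,N_E)$ then give classes $d_j\in H_2(E^*,N_E)$ with $d_j\cdot x_i=\delta_{ij}$.

\begin{claim}
The $d_j$ can be chosen so that $\partial d_j\in H_1(N_E)$ maps to zero in $H_1(S)$.
\end{claim}
\begin{proof}
For $t\geq0$, write $E_t^*\subset U^*$ for the surgered stage $E_t$.
Choose $t$ so large that the cycles representing the $a_l$ and $b_l$ lie in $E_t^*$, and that each $x_i$ is homologous in $E_t^*$ to a linear combination of these cycles.

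Let $\omega\in H_1(S)$ be the image of $\partial d_j$.
Since $\pi_1(O_t)\to S$ is surjective, there is a $1$-cycle $\zeta$ in~$O_t$ that maps to $\omega$.
The image of $\omega$ in $H_1(\Gamma)=H_1(E^*)$ is zero, because $\partial d_j$ bounds in $E^*$.
As $H_1(U^*)=H_1(\Gamma)$, it follows that $\zeta$ bounds in $U^*$.
Thus there is a class
$$F\in H_2(U^*,O_t)\cong H_2(E_t^*,N_{E_t})$$
whose boundary in $H_1(O_t)$ is $[\zeta]$.
The form on $J$ is unimodular, so after adding to $F$ a combination of the $a_l$ and $b_l$, we can assume that $F$ is orthogonal to all of them.
By the choice of $t$, we then have $F\cdot x_i=0$ for every $i$.

Let $d'$ be the image of $F$ in $H_2(U^*,O)\cong H_2(E^*,N_E)$.
It satisfies $d'\cdot x_i=0$ for every $i$.
Its boundary is homologous to $\zeta$ in $O$, and therefore maps to $\omega$.
Replacing $d_j$ by $d_j-d'$ proves the claim.
\end{proof}

By (E3), every class in the kernel of $H_1(N_E)\to H_1(S)$ is represented by a loop in the kernel of $\pi_1(N_E)\to S$.
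We can thus represent the $\partial d_j$ by disjoint embedded circles $e_j$ that are trivial in $S\subset\Gamma=\pi_1(E^*)$.
Choose null-homotopies $D_j$ for them in $E^*$.
The class $d_j-[D_j]$ has trivial boundary, so it comes from some $z_j\in H_2(E^*)$.
By Lemma~\ref{lem:Surplus}~(2), we can arrange that $\theta(z_j)=0$ by subtracting a class that is orthogonal to $L_0$.
This does not affect the intersection numbers with the $x_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Truncate}]
Let $R$ be obtained from $E^*$ by attaching $2$-handles along the circles $e_j$ of Lemma~\ref{lem:Duals}.
Let $\wh D_j\in H_2(R)$ be the class of the sphere formed by $D_j$ and the core of the $j$-th handle, and set $y_j:=\wh D_j+z_j$.
Then $y_j\cdot x_i=\delta_{ij}$.

We arrange that $y_i\cdot y_j=0$ for all $i$ and $j$.
Since $N_E$ is connected, we can homotope $e_i$ so that it passes once through $e_j$, with either sign, and extend $D_i$ by the track of this homotopy.
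This changes $y_i\cdot y_j$ by $\pm1$ and does not change the class $[D_i]\in H_2(E^*,N_E)$.
Such moves make the off-diagonal entries zero, and a choice of framings then does the same for the diagonal entries.

Sending the core of the $j$-th handle to $D_j$ defines a retraction $R\to E^*$.
Let $\varphi$ be its composition with the inclusion $E^*\subset U^+$.
This map is the identity on $E^\circ$, which contains $N\cup Q$.
Since $R\simeq E^*\vee\bigvee_jS^2$, with the spheres representing the $\wh D_j$, we have $\pi_1(R)=\Gamma$ and
$$L=L_0\oplus\langle\wh D_1,\ldots,\wh D_n\rangle=\langle x_1,\ldots,x_n,y_1,\ldots,y_n\rangle.$$
The first property holds because $\pi_1(N)\to\Gamma$ is surjective, and the second follows from Lemma~\ref{lem:Surplus}.
In the displayed basis, the intersection form on $L$ is $\left(\begin{smallmatrix}A&I\\I&0\end{smallmatrix}\right)$, where $A$ is the form on $L_0$ and so is even.
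Adding suitable combinations of the $y_j$ to the $x_i$ makes $A$ zero, which proves the third property.

Finally, $\Gamma/\gamma_k\Gamma=G/\gamma_kG$ and the map $H_2(R)\to H_2(G/\gamma_kG)$ factors as
$$H_2(R)\to H_2(E^*)\to H_2(U^*)\to H_2(G/\gamma_kG).$$
The first two maps send $L$ into $J$, so the fourth property follows from Lemma~\ref{lem:Deep}.
\end{proof}

\section{From surfaces to $\pi_1$-null spheres}
\label{sec:Spheres}

It remains to prove Proposition~\ref{prop:Spheres}.
The argument adapts ideas of Freedman--Teichner~\cite{FT}, Krushkal--Quinn~\cite{KQ} and Krushkal~\cite{Krushkal}: when a grope has more caps in a branch than there are kinds of intersection, finger moves between sheets of the same kind make its boundary null-homotopic.
We express this through the nilpotency of a Milnor-type quotient.

We refer to~\cite[Section~2]{FT} for gropes and use two facts about them.
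First, a loop that lies in the $c$-th term of the lower central series bounds a map of a grope of class $c$.
Second, the boundary of a grope of class $c$ lies in the $c$-th term of the lower central series of the free group generated by its tips.
We begin with a standard consequence of Hopf's formula.

\begin{lemma}
\label{lem:Hopf}
Let $R'$ be a connected CW complex and let $A\subset\pi_1(R')$ be a normal subgroup.
Every class in the kernel of $H_2(R')\to H_2(\pi_1(R')/A)$ is represented by a map of a closed connected oriented surface with a symplectic basis in which one curve from each pair maps into $A$.
\end{lemma}
\begin{proof}
Write $\pi_1(R')=F/F_1$ with $F$ free, and let $F_2\subset F$ be the preimage of $A$.
By Hopf's formula, the kernel of $H_2(F/F_1)\to H_2(F/F_2)$ is $(F_1\cap[F,F_2])/[F,F_1]$.
A product of commutators $\prod_i[u_i,v_i]\in F_1$ with $v_i\in F_2$ defines a map of a surface of the required kind, and this map represents the corresponding class in $H_2(\pi_1(R'))$.
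The kernel of $H_2(R')\to H_2(\pi_1(R'))$ consists of spherical classes, which can be added by connected sum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Spheres}]
After pushing away from the boundary and thickening slightly, we can replace $\wt R$ and $P$ by open subsets of the interior of $\wt W$ that satisfy the same three hypotheses.
We work in $\wt W$.
General position is arranged after projecting to $W$, and every move is performed equivariantly.

By Lemma~\ref{lem:Hopf}, the classes $x_j$ are represented by closed surfaces in $\wt R$ that contain disjoint simple closed curves $\alpha$ with two properties: surgery on these curves turns the surfaces into spheres, and each $\alpha$ lies in the term $\gamma_{s+1}$ of the fundamental group of its component of $\wt R$.
Write $\Sigma$ for the union of the surfaces.
Attach to each $\alpha$ a grope of class $s+1$ mapped into $\wt R$, and attach to each tip a disc mapped into $P$.
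We write $B$ for the union of the gropes and $\Delta$ for the union of these discs, which we call caps.

In general position, all the surfaces involved are immersed and meet transversely in interior points, apart from the incidences along the attaching circles.
For $g\neq1$, the set $\Sigma\cup B$ is disjoint from $g(\Sigma\cup B)$.
Moreover, $\Delta$ can meet $g(\Sigma\cup B\cup\Delta)$ only if $g\in T$.

\smallskip
\noindent\emph{Pushing down.}
Suppose that a cap meets $g\phi$, where $g\neq1$ and $\phi$ is either a cap or one of the surfaces of $B$.
Join the intersection point to the boundary of $g\phi$ by an embedded arc in $g\phi$ that avoids all other intersection points and attaching circles.
A finger move of the cap along this arc removes the intersection point.
It creates two intersection points with $g\phi'$, where $\phi'$ is the surface to which $\phi$ is attached, and no others~\cite[Section~2.5]{FQ}.
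The group element $g$ is unchanged and the new points are one level lower.

After finitely many such moves we reach the following situation.
The set $B\cup\Delta$ is disjoint from its nontrivial translates.
For $g\neq1$, it meets $g\Sigma$ in finitely many transverse points in the interiors of the caps, and there are no such points unless $g\in T$.
Choose an open neighbourhood $V$ of $B\cup\Delta$ that is disjoint from its nontrivial translates, and such that for $g\neq1$ the set $V\cap g\Sigma$ consists of one small disc around each of these points.
Set
$$\Omega:=V\setminus\bigcup_{g\in T}g\Sigma.$$

\begin{claim}
Each curve $\alpha$ is a product, in the fundamental group of its component of $\Omega$, of commutators $[m,m']$ in which $m$ and $m'$ are conjugates of meridians (or of their inverses) of the same translate $g\Sigma$.
\end{claim}
\begin{proof}
For $g\in T$, let $A_g$ be the normal subgroup generated by the meridians of $V\cap g\Sigma$, and let~$A$ be the product of the $A_g$.
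The grope attached to $\alpha$ lies in $\Omega$, and its punctured caps show that its tips lie in $A$.
Hence $\alpha\in\gamma_{s+1}A$.

The quotient of $A$ by $\prod_{g\in T}[A_g,A_g]$ is a product of at most $s$ abelian normal subgroups.
By Fitting's theorem, it is nilpotent of class at most $s$.
It follows that $\alpha\in\prod_{g\in T}[A_g,A_g]$, and this group is generated by commutators of the stated form.
\end{proof}

\smallskip
\noindent\emph{Killing the commutators.}
Only finitely many commutators $[m,m']$ occur in the claim.
Each determines an arc in $V$ that has both endpoints on the same translate $g\Sigma$ and has its interior in~$\Omega$.
We choose the arcs to be embedded and pairwise disjoint, with interiors that miss $\Sigma\cup B\cup\Delta$.
A finger move of $g\Sigma$ along such an arc makes the corresponding commutator trivial in the complement~\cite{Casson}; see also~\cite[Chapter~1]{FQ}.
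Perform all of these finger moves, and write $\Sigma'$ for the outcome.

Since $V$ is disjoint from its nontrivial translates, the moves in different translates of $V$ do not interfere with each other.
Each move only creates intersections between two sheets of the same translate of $\Sigma$.
Thus $\Sigma'$ is still disjoint from its nontrivial translates.
It represents the same homology classes as $\Sigma$ and agrees with $\Sigma$ inside $V$.
By the claim, each $\alpha$ now bounds a singular disc $D_\alpha\subset V$ that is disjoint from $g\Sigma'$ for every $g\neq1$.

Cut the surfaces of $\Sigma'$ along the curves $\alpha$ and glue in two oppositely oriented copies of each $D_\alpha$.
The outcome is a collection of maps of spheres that represent the classes $x_j$.
Their images lie in $\Sigma'\cup\bigcup_\alpha D_\alpha$.
This compact set is disjoint from its nontrivial translates because, for $g\neq1$,
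$$\Sigma'\cap g\Sigma'=\emptyset,\qquad D_\alpha\cap g\Sigma'=\emptyset\qquad\text{and}\qquad D_\alpha\cap gD_\beta\subset V\cap gV=\emptyset.$$
The same remains true after a small perturbation that makes the spheres immersed.
Their union then projects homeomorphically to $W$, so every loop in its image lifts to $\wt W$ and is null-homotopic in $W$.
\end{proof}

\end{document}
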